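\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\para}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf(\thetheorem)}\quad}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\supp}{supp}
\newcommand{\GB}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}

\title{Paths and Ideals generated by some $2$-minors:\\
a proof without $S$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a simple graph on $[n]=\{1,2,\ldots,n\}$, and let $I_G$ be the
ideal generated by those $2$-minors of a generic $2\times n$ matrix whose
columns are adjacent in $G$.
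We give a short proof of the theorem of Ohtani and of Herzog, Hibi,
Hreinsd\'ottir, Kahle and Rauh that the irreducible paths of $G$ give the
reduced Gr\"obner basis of $I_G$.
The proof checks the definition of a Gr\"obner basis directly, by one
substitution and one choice of a shortest path.
The same argument decomposes $I_G$ into prime ideals.
\end{abstract}

\section{Introduction}

Let $K$ be a field.
The $2$-minors of a generic matrix over $K$, taken all together, generate a
prime ideal and form a Gr\"obner basis of it for suitable monomial orders.
Both properties can fail when only {\it some} of the minors are kept.
Diaconis, Eisenbud and Sturmfels \cite{DES} treated two such families, the
adjacent minors of a matrix with two rows and the corner minors.

For two rows, a family of $2$-minors is the same thing as a graph on the set
of columns.
Throughout, $S=K[X_1,\ldots,X_n,Y_1,\ldots,Y_n]$ is the polynomial ring in the
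entries of
$$\begin{pmatrix} X_1&X_2&\cdots&X_n\\ Y_1&Y_2&\cdots&Y_n \end{pmatrix},$$
and $[i,j]=X_iY_j-Y_iX_j$.
The {\it binomial edge ideal} of a simple graph $G$ on $[n]$ is
$$I_G=\bigl([i,j]\mid \text{$i$ and $j$ are adjacent in $G$}\bigr).$$

Ohtani \cite[Theorem~3.2]{Oh} and, independently, Herzog, Hibi,
Hreinsd\'ottir, Kahle and Rauh \cite[Theorem~2.1]{HHHKR} found the reduced
Gr\"obner basis of $I_G$.
It has one binomial for each irreducible path of $G$.
Both proofs apply Buchberger's criterion.
They separate pairs of paths into cases, and reduce an $S$-polynomial by
cutting a new path into irreducible pieces.

Rauh \cite{Ra} extended the theorem to any number of rows, with the simplest
earlier proof that we know.
He also applies Buchberger's criterion.
When two paths meet, he uses a minimal subpath argument to keep reducing their
$S$-polynomial, and concludes from the uniqueness of the least monomial in a
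multidegree.

Badiane, Burke and Sk\"oldberg \cite[Section~2]{BBS} took the theorem as their
starting point and determined the universal Gr\"obner basis.
On the way they used a shortest path to show that certain monomials are
reducible, and they characterized the binomials of $I_G$ by their degrees on
the components of an induced subgraph.

The purpose of this paper is to prove the theorem with no $S$-polynomials, no
reductions and no cutting of paths into irreducible pieces.
Let $m$ be the initial monomial of an {\it arbitrary} nonzero $f\in I_G$.
We make a substitution which kills $f$ but not $m$.
Then $m$ has to cancel against a smaller monomial, and this produces a path
along which $m$ is out of order.
A shortest such path is irreducible, and its initial monomial divides $m$.

The ingredients have the following sources.
The shortest path argument (Lemma~\ref{short.lem}) is that of
\cite[Lemma~3]{Ra} and \cite{BBS}.
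The substitution records the degrees used in \cite{BBS}, and cancelling an
initial monomial under a monomial map is a standard device for toric ideals
\cite[Lemma~4.1]{St}.
The induction in Lemma~\ref{member.lem} is also known, see
\cite[proof of Theorem~2.1]{CDG}.
Our contribution is to let the substitution depend on the initial monomial of
$f$, so that Lemma~\ref{cancel.lem} replaces the whole verification of
Buchberger's criterion.
All three lemmas are proved below.

Section~2 contains the definitions.
The theorem is stated and proved in Section~3, for a class of monomial orders
which includes those of \cite{Oh} and \cite{HHHKR}.
In Section~4 we read off the decomposition of $I_G$ into prime ideals from the
same proof.

\section{Preliminaries}

\para\label{path.par}
A {\it path} of $G$ of {\it length} $\ell\ge1$ is a sequence
$P=p_0p_1\ldots p_\ell$ of distinct vertices in which consecutive vertices are
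adjacent.
Its {\it ends} are $p_0$ and $p_\ell$, and the other vertices form the set
$J(P)$ of its {\it joints}.
A {\it chord} of $P$ is an edge of $G$ between two nonconsecutive vertices of
$P$.

Following \cite{Oh}, we call $P$ {\it irreducible} if $p_0<p_\ell$, if $P$ has
no chord, and if each joint is smaller than $p_0$ or larger than $p_\ell$.
(The word used in \cite{HHHKR} is {\it admissible}.)
For such a path we put
$$g_P=M_P\cdot[p_0,p_\ell],\qquad
M_P=\prod_{k\in J(P),\ k<p_0}Y_k\ \cdot\prod_{k\in J(P),\ k>p_\ell}X_k .$$

\para\label{order.par}
A monomial order on $S$ is {\it diagonal} if $X_iY_j>Y_iX_j$ whenever $i<j$.
The reverse lexicographic order with $Y_1>\cdots>Y_n>X_1>\cdots>X_n$, used in
\cite{Oh}, is diagonal, because $X_j$ is the least of the four variables.
The lexicographic order with $X_1>\cdots>X_n>Y_1>\cdots>Y_n$, used in
\cite{HHHKR}, is diagonal as well.

We fix a diagonal order and write $\initial f$ for the initial monomial of
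$f$.
Thus $\initial g_P=M_PX_{p_0}Y_{p_\ell}$, and its coefficient in $g_P$ is $1$.

\para\label{gb.par}
A finite set $\GB$ of nonzero elements of an ideal $I$ is a
{\it Gr\"obner basis} of $I$ if for each nonzero $f\in I$ there is $g\in\GB$
such that $\initial g$ divides $\initial f$.
It is {\it reduced} if its elements are monic and no monomial of one element
is divisible by the initial monomial of another.
Section~3 uses only these definitions.
Section~4 also uses the fact that a Gr\"obner basis of $I$ generates $I$, see
\cite[Chapter~2, \S5]{CLO}.

\para\label{subst.par}
For $A\subset[n]$, let $G_A$ be the subgraph of $G$ induced on $A$.
Take a new variable $t_v$ for each $v\in A$ and a new variable $s_C$ for each
connected component $C$ of $G_A$.
Define a $K$-algebra homomorphism $\varphi_A$ from $S$ to the polynomial ring
in these variables by
$$(X_v,Y_v)\longmapsto
\begin{cases}
(s_Ct_v,\ t_v)&\text{if $v$ lies in the component $C$ of $G_A$,}\\
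(0,\ 0)&\text{if $v\notin A$.}
\end{cases}$$
Then $\varphi_A([i,j])=0$ if $i$ or $j$ is outside $A$, and also if $i$ and
$j$ lie in the same component of $G_A$.
This covers all edges of $G$, so $\varphi_A(I_G)=0$.

\para\label{inv.par}
The {\it support} of a monomial $m$ is the set $\supp m$ of vertices $v$ such
that $X_v$ or $Y_v$ divides $m$.
An {\it inversion path} of $m$ is a path of $G_{\supp m}$ from a vertex $i$ to
a vertex $j$ such that $i<j$ and $X_iY_j$ divides $m$.

\section{Gr\"obner Basis}

\begin{theorem}\label{main.thm}
For every diagonal monomial order, and in particular for the reverse
lexicographic order with $Y_1>\cdots>Y_n>X_1>\cdots>X_n$, the reduced
Gr\"obner basis of $I_G$ is
$$\GB=\{g_P\mid \text{$P$ is an irreducible path of $G$}\}.$$
\end{theorem}

\begin{example}
Let $G$ be the path $2$--$4$--$1$--$5$--$3$, as in \cite{Oh}, and let
$m=Y_1X_2X_4Y_5$.
The inversion paths of $m$ are $2$--$4$--$1$--$5$ and $4$--$1$--$5$.
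The first is not irreducible.
The shorter one is, and the initial monomial $Y_1X_4Y_5$ of its binomial
$Y_1[4,5]$ divides $m$.
\end{example}

The theorem follows from three lemmas.

\begin{lemma}\label{member.lem}
Let $P=p_0p_1\ldots p_\ell$ be any path of $G$, and choose
$Z_k\in\{X_k,Y_k\}$ for each joint $k$.
Then $Z_{p_1}\cdots Z_{p_{\ell-1}}\cdot[p_0,p_\ell]\in I_G$.
\end{lemma}

\begin{proof}
This is clear for $\ell=1$.
For $\ell\ge2$, put $i=p_0$, $k=p_{\ell-1}$, $j=p_\ell$ and
$N=Z_{p_1}\cdots Z_{p_{\ell-2}}$.
The identities
$$X_k[i,j]=X_i[k,j]+X_j[i,k],\qquad Y_k[i,j]=Y_i[k,j]+Y_j[i,k]$$
show that $NZ_k[i,j]$ lies in the ideal generated by $[k,j]$ and $N[i,k]$.
The former is in $I_G$ since $\{k,j\}$ is an edge, and the latter is in $I_G$
by induction on $\ell$.
\end{proof}

\begin{lemma}\label{cancel.lem}
Let $f\ne0$ and $m=\initial f$.
Suppose that $\supp m\subset A$ and $\varphi_A(f)=0$.
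Then $X_iY_j$ divides $m$ for some vertices $i<j$ in one component of $G_A$.
\end{lemma}

\begin{proof}
The map $\varphi_A$ sends each monomial to a monomial or to zero, and
$\varphi_A(m)\ne0$.
Since $\varphi_A(f)=0$, some monomial $m'<m$ of $f$ has the same image as $m$.
Dividing $m$ and $m'$ by their greatest common divisor, we get coprime
monomials $u>u'$ with $\varphi_A(u)=\varphi_A(u')\ne0$.

By the exponent of $t_v$, the monomials $u$ and $u'$ have the same total
degree in the two variables $X_v,Y_v$, for each $v$.
As they are coprime, $u'$ is obtained from $u$ by interchanging the letters
$X$ and $Y$.
The exponent of $s_C$ now shows that $u$ has as many factors $X_v$ with
$v\in C$ as factors $Y_v$ with $v\in C$, counted with multiplicity.
Pairing these factors, we can write
$$u=\prod_k X_{i_k}Y_{j_k},\qquad u'=\prod_k Y_{i_k}X_{j_k},$$
where $i_k$ and $j_k$ lie in the same component for each $k$.
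Since $u>u'$, some $k$ satisfies $X_{i_k}Y_{j_k}>Y_{i_k}X_{j_k}$.
The order is diagonal, so $i_k<j_k$.
\end{proof}

\begin{lemma}\label{short.lem}
Let $P$ be of least length among all inversion paths of a monomial $m$.
Then $P$ is irreducible and $\initial g_P$ divides $m$.
\end{lemma}

\begin{proof}
Let $i<j$ be the ends of $P$.
A chord would give a shorter inversion path, so there is none.
Let $k$ be a joint.
If $X_k$ divides $m$, then $k>j$, for otherwise the part of $P$ from $k$ to
$j$ is a shorter inversion path.
If $Y_k$ divides $m$, then $k<i$, for otherwise the part from $i$ to $k$ is a
shorter inversion path.
One of the two cases occurs, because $k\in\supp m$.
Hence $P$ is irreducible, and each of the distinct variables of $M_PX_iY_j$
divides $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
By Lemma~\ref{member.lem}, $\GB\subset I_G$.
Let $0\ne f\in I_G$, and put $m=\initial f$ and $A=\supp m$.
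Then $\varphi_A(f)=0$ by (\ref{subst.par}), so $m$ has an inversion path by
Lemma~\ref{cancel.lem}.
By Lemma~\ref{short.lem}, some $\initial g_P$ divides $m$.
Thus $\GB$ is a Gr\"obner basis of $I_G$.

It remains to see that it is reduced.
Let $P$ and $Q$ be irreducible paths with ends $a<b$ and $c<d$ respectively,
and suppose that $\initial g_Q$ divides a monomial $w$ of $g_P$.
Then $X_cY_d$ divides $w$, and every vertex of $Q$ is a vertex of $P$.
Recall that $M_P$ involves $X_k$ only for $k>b$, and $Y_k$ only for $k<a$.
If $w=M_PY_aX_b$, then $c\ge b>a\ge d$, which is absurd.
So $w=M_PX_aY_b$, and this gives $a\le c<d\le b$.
No joint of $P$ lies between $a$ and $b$, hence $c=a$ and $d=b$.
Since $P$ has no chord, it is the only path from $a$ to $b$ on its vertices,
and $Q=P$.
\end{proof}

\begin{remark}
Every monomial order becomes diagonal after renumbering the vertices.
Indeed, write $i\prec j$ if $X_iY_j>Y_iX_j$.
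Any two distinct vertices are comparable.
If $i\prec j$ and $j\prec k$, then multiplying the two inequalities and
cancelling $X_jY_j$ gives $i\prec k$.
So $\prec$ is a total order, and Theorem~\ref{main.thm} describes the reduced
Gr\"obner basis of $I_G$ for every monomial order.
The union of these bases was determined in \cite{BBS}.
\end{remark}

\section{Primary Decomposition}

In \cite{Oh} and \cite{HHHKR}, one first deduces from the Gr\"obner basis that
$I_G$ is radical, and then studies the primes containing it by a separate
argument.
The proof above gives the decomposition of \cite[Theorem~3.2]{HHHKR} directly.
For $B\subset[n]$, let $I_2(B)=([i,j]\mid i,j\in B)$.

\begin{theorem}\label{dec.thm}
For each $A\subset[n]$, the ideal $\pp_A=\ker\varphi_A$ is prime, and
$$\pp_A=(X_v,Y_v\mid v\notin A)+\sum_C I_2(C),$$
where $C$ runs over the components of $G_A$.
Moreover $I_G=\bigcap_{A\subset[n]}\pp_A$.
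In particular, $I_G$ is radical.
\end{theorem}

\begin{proof}
The ideal $\pp_A$ is the kernel of a homomorphism to a domain, so it is prime.
It contains the listed variables and minors by (\ref{subst.par}).
If $0\ne f\in\pp_A$, then $\initial f$ is divisible by a listed variable or,
by Lemma~\ref{cancel.lem}, by the initial monomial of a listed minor.
So these elements form a Gr\"obner basis of $\pp_A$, and they generate it.

Put $L=\bigcap_A\pp_A$, so that $\GB\subset I_G\subset L$.
In showing that some $\initial g_P$ divides $\initial f$, we used only that
$\varphi_A(f)=0$ for $A=\supp(\initial f)$.
This holds for every nonzero $f\in L$.
Hence $\GB$ is a Gr\"obner basis of $L$, and $L=(\GB)\subset I_G$.
\end{proof}

We also recover the identity on which the algorithm of \cite[Section~4]{Oh}
is based.

\begin{corollary}
Let $v$ be a vertex of $G$ and $N_G(v)$ the set of its neighbors. Then
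$$I_G=\bigl(I_G+(X_v,Y_v)\bigr)\cap\bigl(I_G+I_2(N_G(v))\bigr).$$
\end{corollary}

\begin{proof}
If $v\notin A$, then $\pp_A$ contains the first ideal on the right.
If $v\in A$, then each neighbor of $v$ is outside $A$ or in the component of
$v$ in $G_A$, so $\pp_A$ contains the second.
Thus the right side is contained in $\bigcap_A\pp_A=I_G$.
The other inclusion is clear.
\end{proof}

\end{document}
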